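# Navigation with local information on small-world lattices: the optimal rule and a scaling law for all decreasing link distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navigation is studied on a periodic $d$-dimensional lattice in which each vertex sends out a shortcut with probability $p$. The probability of a given endpoint may be any non-increasing function of distance. A message holder sees $k$ steps ahead, where $k=1$ or $k$ is below a crossover length. We prove that the best strategy needs of the order of $\sum_{r\le n}[1+k^{d-1}pL(r)]^{-1}$ steps to cover a distance $n$, where $L(r)$ is the mean shortcut length truncated at $r$. The constants depend only on $d$, and for $k=1$ greedy routing attains this order. For $k=1$ we also find a rule that is optimal up to a factor $1+O(p)$. On the $N\times N$ lattice with the law $r^{-\alpha}$, its mean path length divided by $N$ converges to a function of $pL$ for every $0\le\alpha\le3$, where $L$ is the mean shortcut length. This includes $\alpha=2$ and $3$, where such scaling had been reported to fail. At $\alpha=3$ both the optimal and the greedy problem are solved in closed form, and greedy routing is slower by a factor that approaches $4/3$ along the axes.

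## I. Introduction

The participants in Milgram's experiment [1] found short chains to a stranger while knowing only their own acquaintances. A small-world network [2] therefore has two lengths of interest. One is the shortest path length. The other is the actual path length $l$ of a message forwarded with local information.

Kleinberg [3] studied $l$ on an $N\times N$ lattice with one shortcut per vertex, drawn from the law $r^{-\alpha}$. He proved that greedy routing takes $O(\ln^2N)$ steps at $\alpha=2$. He also proved that every local strategy needs at least of the order of $N^{(2-\alpha)/3}$ steps for $\alpha<2$, and $N^{(\alpha-2)/(\alpha-1)}$ for $\alpha>2$. Zhu and Huang [4] varied the shortcut density $p$ and the range of view on a ring, and found scaling relations. Chen, Liu and Zhu [5] computed the greedy path length in two dimensions for $N\le1000$. They reported that $\overline{\langle l\rangle}/N$ is a function of $pL$ for $\alpha<3$, $\alpha\ne2$, and that this relation fails at $\alpha=2$ and $3$.

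The orders of growth of the greedy path length for power laws were later derived, with continuum approximations and scaling assumptions, by Carmi *et al.* [6] and by Caretta Cartozo and De Los Rios [7]. The latter also obtained the dependence on $p$. Mathieu [8] conjectured the same exponents from simulations. Rigorous results include bounds on the ring [9], the tightness of $\ln^2N$ at $\alpha=d$ [10], and an analysis of greedy navigation on Poisson points [11]. Dietzfelbinger and Woelfel [12] proved that greedy routing needs $\Omega(\ln^2N)$ steps for every isotropic law. Wider views have been analyzed mainly at the harmonic exponent [10,13,14].

To our knowledge, these works do not determine what the *best* local strategy achieves for a general link law. We determine it up to constant factors, uniformly in the size, the density, the law and the admissible range of view (Theorem 2). For nearest-neighbor information we determine it with relative error $O(p)$ (Theorem 1). We then obtain exact scaling functions in two dimensions (Theorems 3 and 4).

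Section II defines the model and constructs the optimal rule. Section III derives the scaling relations and goes through the values of $\alpha$. Section IV gives a summary.

## II. The navigation model and its optimal rule

Take the torus $(\mathbb Z/N\mathbb Z)^d$ with even $N\ge6$, and put the target at $0$. Let $|x|=\sum_i|x_i|$ be the lattice distance, with $|x_i|\le N/2$, and let $B(r)=\{y:|y|\le r\}$.

Independently of the others, each vertex $x$ sends out at most one shortcut, which ends at $x+z$ with probability $w(z)=w_{|z|}$. We assume
$$w_0=w_1=0,\qquad w_2\ge w_3\ge\cdots,\qquad \sum_zw(z)=p\in(0,1],$$
with $w_j=0$ beyond the diameter. Shortcuts can be used in both directions. The model of Ref. [5] is $d=2$, $w_j\propto j^{-\alpha}$. We write
$$w(x,S)=\sum_{y\in S}w(x-y),\qquad L(r)=\frac1p\sum_{|z|\le r}|z|\,w(z),\qquad L=L(\infty).$$

To *inspect* a vertex is to learn all its links and who sent them. The source, the inspected vertices and their neighbors are called *seen*. With range of view $k$, each holder inspects all vertices within $k-1$ steps of it in the network. Thus $k=1$ means knowledge of nearest neighbors.

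A strategy may be random, may backtrack, and may use everything earlier holders have learned. Let $l^*(x)$ be the infimum, over strategies, of the mean path length from $x$. The *greedy* rule of Ref. [5] takes the shortcut ending closest to the target if it gains at least $2$. Otherwise it takes a uniformly chosen lattice step toward the target. Its mean path length is $l^g(x)$. A bar denotes the average over sources.

We use one consequence of independence throughout. Suppose a set $I$ has been inspected, possibly adaptively. The shortcuts of the vertices $y\notin I$ that have not yet been revealed are conditionally independent, and
$$\Pr(y\text{ sends its shortcut to }x)=\frac{w(x-y)}{1-w(y,I)},\qquad x\notin I. \tag{1}$$

Now let $k=1$. Put $\tilde w(z)=w_{\max(2,|z|)}$ and
$$\mathcal HU(x)=\max_{|e|=1}\big(U(x)-U(x+e)\big)_++2\sum_y\tilde w(x-y)\big(U(x)-U(y)\big)_+ .$$
In place of the linear recursion of Ref. [5], consider
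$$V(0)=0,\qquad \mathcal HV(x)=1\quad(x\neq0). \tag{2}$$
This is a Bellman equation, similar in form to the graph eikonal equations of Ref. [15]. The *$V$-rule* forwards the message to the neighbor with the smallest $V$. Ties go to the neighbor closer to the target, and are otherwise broken arbitrarily.

**Theorem 1.** *Equation (2) has a unique solution. For $k=1$ and $p<1/11$, the mean path length $l^V$ of the $V$-rule satisfies*
$$(1-p)V(x)\le l^*(x)\le l^V(x)\le\frac{V(x)}{1-11p}.$$

*Proof.* (1) *Existence and uniqueness.* The value $\mathcal HU(x)$ is continuous, non-decreasing in $U(x)$, and non-increasing in the other values of $U$. Functions with $U(0)=0$ and $\mathcal HU\le1$ off $0$ satisfy $U(x)\le|x|$. Their supremum $V\ge0$ is again such a function. It solves (2), since otherwise it could be raised at one vertex. It changes by at most $1$ along a lattice edge.

If $V'$ is another solution and $0<\theta<1$, a positive maximum of $\theta V-V'$ at $x$ would give $\theta=\mathcal H(\theta V)(x)\ge\mathcal HV'(x)=1$. Hence $V\le V'$, and likewise $V'\le V$. In particular $V$ is even in each coordinate.

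(2) *$V$ is non-decreasing in each $|x_i|$.* We use the method of moving planes. Fix $0\le j<N/2$, and let $\sigma$ be the reflection $x_1\mapsto2j+1-x_1$. Let $H=\{j-N/2<x_1\le j\}$, which contains $0$. Put $U=\theta V$, and suppose that $U(x)-V(\sigma x)$ has a positive maximum over $H$ at $x$. Then $x\ne0$ and $\sigma x\ne0$.

For $y\in H$ we have $a=\tilde w(x-y)\ge b=\tilde w(x-\sigma y)$. The pair $y,\sigma y$ contributes to the sum in $\mathcal HU(x)$ the amount
$$(a-b)\big(U(x)-U(y)\big)_++b\Big[\big(U(x)-U(y)\big)_++\big(U(x)-U(\sigma y)\big)_+\Big].$$
To the sum in $\mathcal HV(\sigma x)$ it contributes
$$(a-b)\big(V(\sigma x)-V(\sigma y)\big)_++b\Big[\big(V(\sigma x)-V(y)\big)_++\big(V(\sigma x)-V(\sigma y)\big)_+\Big].$$
The first expression is at least the second. For the terms with $a-b$ this follows from maximality. For the brackets it follows from $U(x)>V(\sigma x)$ and $U\le V$.

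The lattice terms compare in the same way by maximality. The only possible neighbor of $\sigma x$ in $H$ is $x$, and it contributes zero. Thus $\theta\ge1$, a contradiction. Letting $\theta\to1$ gives $V(x)\le V(\sigma x)$ on $H$, which proves the claim.

(3) *Lower bound.* Let $h_1(x)$ be the lattice term of $\mathcal HV(x)$, and let $h_2(x)=2\sum_yw(x-y)(V(x)-V(y))_+$. Since $2dw_2\le p$,
$$1-2p\le h_1+h_2\le1 .$$
For any strategy, let $M$ be the least value of $V$ on the seen vertices. A new holder $x$ has $V(x)\ge M$. By Eq. (1), inspecting it lowers $M$ in the mean by at most $h_1+h_2/(1-p)\le1/(1-p)$. A repeated visit does not change $M$. Before delivery, $M$ must fall from the value at the source to $0$. Optional stopping gives the lower bound.

(4) *Upper bound.* By step (2), the pair $(V,|x|)$ decreases lexicographically at every step of the $V$-rule. At a holder $x$, no vertex $y$ with $V(y)<V(x)$ has been seen before. The shortcut sent by $x$ is also still unrevealed, unless $x$ was reached by a shortcut. Call that case exceptional.

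At a non-exceptional step, let $g\ge0$ be the largest decrease of $V$ offered by a shortcut. Put $\mu_h=2w(x,\{y:V(x)-V(y)>h\})\le2p$. Equation (1) gives
$$\Pr(g>h)\ge1-e^{-\mu_h}\ge(1-p)\mu_h ,$$
so $\mathbb Eg\ge(1-p)h_2$. The actual decrease is $\max(h_1,g)\ge h_1+g-\mathbf 1_{g>0}$.

At any step a new shortcut is found with probability at most $4p$. The mean decrease at a non-exceptional step is therefore at least $1-7p$. The mean number of exceptional steps is at most $4p\,l^V$, and $V$ does not increase at those steps. Hence $V\ge(1-11p)\,l^V$. ∎

## III. Features of optimal and greedy navigation

### A. A scaling relation for every decreasing law

In this subsection $c$, $C$ and the constants in $\asymp$ depend only on $d$. Put
$$m=k^{d-1},\qquad \ell_k=\frac1p\sum_z\min(|z|,k)\,w(z).$$
Call $k$ *admissible* if $k=1$, or if $mp\ell_k\le c_0$. Here $c_0\le1$ is a small constant depending only on $d$, fixed in the proof below. The condition ensures that shortcuts do not greatly enlarge the view. It holds for every law when $k\le(c_0/p)^{1/d}$.

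**Theorem 2.** *Let $k$ be admissible, and put*
$$G(n)=\sum_{r=1}^n\frac1{1+k^{d-1}pL(r)}. \tag{3}$$
*For every source $x\ne0$, every strategy with range of view $k$ and every integer $t\ge1$,*
$$\Pr(l\le t)\le\frac{Ct}{G(|x|)}. \tag{4}$$
*Moreover $l^*(x)\asymp G(|x|)$. For $k=1$, also $l^g(x)\asymp G(|x|)$. The same statements hold if a shortcut can be seen and used only from its sender, as in Ref. [3].*

*Proof.* (1) *A smooth form of $G$.* Put
$$J(s)=m\,w_{\max(2,\lceil s\rceil)},\qquad v(r)=1+\int_0^rs^dJ(s)\,ds .$$
The function $J$ is non-increasing and $J\le mp\le1$, so $v(2r)\le2^{d+1}v(r)$. A sphere of radius $j$ has at most $Cj^{d-1}$ vertices, and at least $cj^{d-1}$ if $j<N/2$. Together these facts give
$$v(r)\asymp1+m\sum_{j\le r}j^dw_j\asymp1+mpL(r),\qquad G(n)\asymp\tilde G(n):=\int_0^n\frac{ds}{v(s)}. \tag{5}$$
Since $L(12k)\le12\ell_k$, we also have $v(12k)\le C$.

(2) *The potential.* Let $\omega(r)=r^{d+1}/v(r)$. The identity
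$$\frac1{\omega(r)}=r^{-d-1}+\int_0^1s^dJ(rs)\,ds$$
shows that $\omega$ is increasing and that $\omega(r)J(r)\le d+1$. Define
$$\Phi(r)=\int_0^r\frac{\omega'(s)}{s^d}\,ds=\frac r{v(r)}+d\,\tilde G(r).$$
Then $\Phi\ge d\,\tilde G$ and $0\le\Phi'\le(d+1)/v$. We claim that, with $r=|x|$,
$$m\sum_yw(x-y)\big(\Phi(r)-\Phi(|y|)\big)_+=\int_0^r\Phi'(s)\,m\,w(x,B(s))\,ds\le C. \tag{6}$$

The range $s<1$ contributes at most $(d+1)mp\le C$. For $1\le s\le r/2$ we have $m\,w(x,B(s))\le Cs^dJ(r/2)$, so this range contributes at most $C\omega(r/2)J(r/2)\le C$. For $s>r/2$ we have $\Phi'(s)\le C/v(r)$, while
$$\int_{r/2}^rm\,w(x,B(s))\,ds\le m\sum_{|y|\le r}w(x-y)\,|x-y|\le mpL(2r)\le Cv(r).$$
This proves (6).

(3) *Exploration in rounds.* Build the view of the source in $k$ rounds, one network layer per round. After each of the first $t-1$ steps, use one more round to inspect the new part of the view. If $t<k$, perform only the first $t$ rounds.

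There are at most $2t$ rounds, and if $l\le t$ the target is seen by the end. Each round inspects vertices that were already seen, and the set to be inspected is determined before the round begins. List the inspections as $x_1,\dots,x_R$, and let $I_i=\{x_1,\dots,x_i\}$. We show that
$$\mathbb ER\le Cmt. \tag{7}$$

For $k=1$ we have $R\le t$. Let $k\ge2$, so that $p\le1/2$, and put $\kappa=\min(k,t)$. Assign to each inspected vertex $y$ the lattice ball about $y$ of radius $\kappa-1$ minus the network distance from $y$ to the holders. If $t<k$, only the source counts as a holder here. These balls cover $I_R$.

Order the holders by first visit, and then the other inspected vertices by decreasing radius. Each vertex except the source is joined to an earlier one whose radius is at least as large, and strictly larger if the vertex is not a holder. Its ball then adds:

- nothing, if it is not a holder and the joining link is a lattice edge;
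- at most $Cm$ vertices, if it is a holder and the link is a lattice edge;
- at most $Cm\min(j,k)$ vertices, if the link is a shortcut of length $j$.

Each shortcut serves at most once as a joining link. Therefore
$$R\le C\kappa^d+Cmt+Cm\sum_{\text{revealed shortcuts}}\min(\text{length},k).$$
By Eq. (1), each inspection adds at most $4p\ell_k$ to the last sum in the mean. Since $\kappa^d\le mt$, we get $\mathbb ER\le Cmt+Cc_0\,\mathbb ER$. Choosing $c_0$ small gives (7).

(4) *Lower bound.* Let $M_i$ be the least value of $\Phi(|y|)$ over the vertices seen before the round that contains inspection $i$. Put
$$g_i(y)=\big(M_i-\Phi(|y|)\big)_+,\qquad \gamma_i=\sum_yw(x_i-y)\,g_i(y).$$
The function $g_i$ is non-increasing in $i$, and $\gamma_i\le C/m$ by (6).

In one round the minimum falls by at most $d+1$, plus the sum of $g_i(y)$ over the newly revealed shortcuts between $x_i$ and $y$. The denominator in Eq. (1) can be small when $p$ is near $1$, so we separate three kinds of shortcut.

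(a) The sender is $y$ and $w(y,I_{i-1})\le1/2$. By Eq. (1), the mean total is at most $2\,\mathbb E\sum_i\gamma_i$.

(b) The sender is $y$ and $w(y,I_{i-1})>1/2$. Then monotonicity gives $g_i(y)\le2\sum_{h<i}w(x_h-y)g_h(y)$. Each $y$ sends at most one shortcut, so the total is at most $2\sum_h\gamma_h$.

(c) The sender is $x_i$. Call a vertex $u$ *touched* at the first $i$ for which $u=x_i$ or $w(u,I_i)>1/2$. Since $\sum_uw(u,I_R)=pR$, at most $3R$ vertices are touched.

Whether $u$ is touched at $i$ is known before inspection $i$, and in that case $w(u,I_{i-1})\le1/2$. Suppose its shortcut is still unrevealed at that moment. By (1) and (6), the positive part of the decrease of $\Phi$ along it has conditional mean at most $C/m$. Every shortcut of kind (c) is counted in this way. Their mean total is thus at most $C\,\mathbb ER/m$.

Altogether the minimum falls in the mean by at most $Ct+C\,\mathbb ER/m\le Ct$. If the target is seen, it has fallen by $\Phi(|x|)\ge cG(|x|)$. This proves (4). Taking $t$ to be a small multiple of $G(|x|)$, or using $l\ge1$ when $G(|x|)$ is bounded, gives $l^*(x)\ge cG(|x|)$.

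(5) *Upper bound.* Proceed in phases. At a vertex at distance $r$, let $Q$ be the lattice ball of radius $k-1$ about it. If some shortcut joins $Q$ to $B(r-2k)$, go to the endpoint closest to the target, which takes at most $k$ steps. Otherwise take $\min(r,2k-1)$ lattice steps toward the target. For $k=1$ this is the greedy rule.

Condition only on the inspections of the earlier sets $Q$ and on the moves made. Let $r>2k$, and let $D\ge2k-1$ be the distance gained in the phase. The present $Q$ is disjoint from the earlier ones. No vertex of $B(r-2k)$ belongs to an earlier one or is linked to one. By Eq. (1), for $h\ge2k$,
$$\Pr(D\ge h)\ge1-e^{-\mu_h},\qquad \mu_h=\sum_{u\in Q}w(u,B(r-h)).$$
The shortcuts counted here are longer than $k$, so $\mu_h\le|Q|\,p\ell_k/k\le C$. Hence
$$\mathbb ED\ge k+c\sum_{u\in Q}\sum_yw(u-y)\,(r-2k+1-|y|)_+ .$$

Each $u\in Q$ has a coordinate of size at least $r/(2d)$. For $12k\le j\le r/(2d)$, at least $cj^{d-1}$ vectors $z$ with $|z|=j$ have a component of at least $3j/4$ directed inward along that coordinate. They satisfy $|u+z|\le|u|-j/2$, and hence $r-2k+1-|u+z|\ge j/4$. Using $|Q|\ge ck^d$, Eq. (5) and $v(12k)\le C$, we obtain
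$$\mathbb ED\ge ck\Big(1+m\sum_{12k\le j\le r/(2d)}j^dw_j\Big)\ge ck\,v(r).$$

The function $\tilde G$ decreases in the phase by at least $D/v(r)$, and so by at least $ck$ in the mean. The phase takes fewer than $2k$ steps. All phases with $r>2k$ therefore take at most $C\tilde G(|x|)$ steps in the mean. Once $r\le2k$, at most $r\le C\tilde G(r)$ steps remain.

With directed shortcuts the lower bound still holds, since the message has less information and fewer moves. The upper bound follows in the same way from the independent shortcuts sent by $Q$. ∎

Thus, up to constant factors, an admissible view $k$ is equivalent to replacing $p$ by $k^{d-1}p$. Since $G$ is concave, the averages over sources are of order $G(N)$.

### B. The exact scaling function

From here on $d=2$ and $w_j\propto j^{-\alpha}$. Let $\mathbb T$ be the unit torus $[-\frac12,\frac12]^2$, with $|x|=|x_1|+|x_2|$.

**Theorem 3.** *Let $k=1$ and $0\le\alpha\le3$, and let $N\to\infty$ with $pL\to\lambda\in(0,\infty)$. Then $l^*(\lfloor Nx\rfloor)/N$ converges uniformly to a function $u(x)$. In particular*
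$$\overline{l^*}/N\to f_\alpha(\lambda)=\int_{\mathbb T}u(x)\,dx .$$
*For $\alpha<3$, $u$ is the unique Lipschitz viscosity solution on $\mathbb T\setminus\{0\}$, with $u(0)=0$, of*
$$|\nabla u|_\infty+\frac{2\lambda}{\Lambda}\int_{\mathbb T}\frac{\big(u(x)-u(x+z)\big)_+}{|z|^{\alpha}}\,dz=1,\qquad \Lambda=\int_{\mathbb T}|z|^{1-\alpha}dz. \tag{8}$$
*For $\alpha=3$ and $x\ne0$, $u(x)$ is the positive root of*
$$|x|=qu-\frac{(\Delta-u)_+^2}{\lambda u},\qquad q=1+\frac{3\lambda}4,\qquad \Delta=\big||x_1|-|x_2|\big|. \tag{9}$$

*Proof.* Here $L\to\infty$, so $p\to0$. By Theorem 1 it suffices to treat $V/N$. These functions are uniformly Lipschitz on $\mathbb T$, so every subsequence has a further subsequence with a uniform limit $u$. We identify $u$ by the method of Barles and Souganidis [16].

Let $\alpha<3$, and call the integral term of (8) $\mathcal I[u]$. Shortcuts shorter than $\delta N$ contribute $O(\delta^{3-\alpha})+o(1)$ to $\mathcal HV$, and the others form a Riemann sum. So the sum in $\mathcal HV$ converges uniformly to the continuous function $\mathcal I[u]$.

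Suppose $\varphi$ is smooth and $u-\varphi$ has a strict maximum at $x\ne0$. At the nearby maxima of $V/N-\varphi$, the lattice term of $\mathcal HV$ is at least $|\nabla\varphi(x)|_\infty-o(1)$. The reverse inequality holds at minima. Hence $u$ solves (8) in the viscosity sense.

For uniqueness, let $u'$ be another solution, and suppose $\max(\theta u-u')>0$ for some $0<\theta<1$. Maximize $\theta u(x)-u'(y)-|x-y|_2^2/\varepsilon$. Along a subsequence $\varepsilon\to0$, both points tend to a maximum point $x^*\ne0$ of $\theta u-u'$. The two test functions have the same gradient, so in the limit
$$1-\mathcal I[u'](x^*)\le\theta-\mathcal I[\theta u](x^*).$$
But $\mathcal I[\theta u](x^*)\ge\mathcal I[u'](x^*)$ at such a point, which is a contradiction. Hence $u\le u'$, and by symmetry $u=u'$.

Let $\alpha=3$. Under the weight $|z|w(z)$, the logarithmic length $\tau=\ln|z|/\ln N$ and the direction $\Theta=z/|z|$ become independent and uniform, on $[0,1]$ and on $\{|\Theta|=1\}$ respectively. The total weight tends to $\lambda$. In particular, almost all the weight lies on $1\ll|z|\ll N$.

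Take the extrema of $u-\varphi$ to be global, and replace $V$ by the test function in both terms of $\mathcal H$. This shows that $u$ is a viscosity solution of $\mathsf H(\nabla u)=1$, where
$$\mathsf H(\xi)=|\xi|_\infty+\lambda\,\mathbb E|\xi\cdot\Theta|=\max(a,b)+\lambda\,\frac{a^2+ab+b^2}{2(a+b)},\qquad a=|\xi_1|,\ b=|\xi_2| .$$
Since $\mathsf H$ is a norm, the unique solution vanishing at $0$ is the distance to $0$ in the dual norm [17]. The dual norm is even in each coordinate, so on $[-\frac12,\frac12]^2$ this distance is the norm itself.

The dual unit sphere is traced by $\nabla\mathsf H$, with straight pieces corresponding to the kinks $a=b$. For $\xi_1>\xi_2\ge0$ and $s=b/(a+b)$,
$$\nabla\mathsf H=\Big(1+\tfrac\lambda2(1-s^2),\ \tfrac\lambda2(2s-s^2)\Big),\qquad 0\le s<\tfrac12 .$$
Eliminating $s$ and including the straight pieces gives $|x|=q-(\Delta-1)_+^2/\lambda$. Equation (9) follows by homogeneity. ∎

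### C. Dependence on the exponent

For fixed $\alpha<3$ and $2\le r\le N$ we have $L(r)/L\asymp(r/N)^{3-\alpha}$. At $\alpha=3$ we have $L(r)\asymp\ln r$. We insert these into Eq. (3). The resulting orders, with constants now allowed to depend on $\alpha$, hold for the best strategy with any admissible $k$. They also hold for the greedy rule when $k=1$.

**(1) $0\le\alpha<2$.** Here $L\asymp N$ and
$$\overline{\langle l\rangle}\asymp N(1+kpL)^{-1/(3-\alpha)} .$$
The exponent $\gamma(\alpha)$ left undetermined in Ref. [5] is therefore $1/(3-\alpha)$, as predicted in Ref. [7]. For $k=p=1$ every strategy needs of the order of $N^{(2-\alpha)/(3-\alpha)}$ steps. This improves the bound of Ref. [3] for $\alpha>0$.

At $\alpha=0$, Eq. (2) is solved by a function of $|x|$ with the positive increments $V(r)-V(r-1)=\prod_{j<r}(1+2w_2|B(j)|)^{-1}$. The greedy rule is then a $V$-rule, and both have the scaling function
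$$f_0(\lambda)=\int_0^1\big(1-F(r)\big)\exp\Big(-4\lambda\int_0^rF(s)\,ds\Big)dr ,$$
where $F(r)$ is the area of $\{|x|\le r\}$ in $\mathbb T$.

**(2) $\alpha=2$.** Here $L\asymp N/\ln N$ and
$$\overline{\langle l\rangle}\asymp N\,\frac{\ln(2+kpL)}{1+kpL}.$$
For $k=1$ the crossover from lattice behavior occurs at $pL\asymp1$, and not at $pL\asymp\ln N$ as proposed in Ref. [5].

The constants in Theorem 2 do not depend on the law, so $\alpha$ may vary with $N$. Take $k=p=1$ and $\alpha=2+t/\ln N$ with $|t|\le\sqrt{\ln N}$. Then $L(r)\asymp r^{3-\alpha}/Z$ with $Z\asymp(1-e^{-t})\ln N/t$. Equation (3) gives, uniformly in $t$,
$$\overline{\langle l\rangle}\asymp Z\int_Z^Nr^{\alpha-3}dr\asymp\ln^2N\,\Big[\frac{\sinh(t/2)}{t/2}\Big]^2 .$$
This quantifies the tolerance in $\alpha$ observed numerically in Ref. [8].

**(3) $2<\alpha<3$.** Here $L\asymp N^{3-\alpha}$ and
$$\overline{\langle l\rangle}\asymp\frac N{1+kpL}.$$
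For $k=p=1$ this is $N^{\alpha-2}$ for the best strategy, which improves the lower bound $N^{(\alpha-2)/(\alpha-1)}$ of Ref. [3].

**(4) $\alpha=3$.** Here $L\asymp\ln N$, and again $\overline{\langle l\rangle}\asymp N/(1+kpL)$. At this point the greedy rule can be solved exactly too.

**Theorem 4.** *Let $\alpha=3$, $k=1$ and $pL\to\lambda\in(0,\infty)$. Put $A_1=2/(q+q^{-1/3})$ and $A_2=A_1q^{-4/3}$, with $q=1+3\lambda/4$. For $x$ in the open square $(-\frac12,\frac12)^2$,*
$$\frac{l^g(\lfloor Nx\rfloor)}N\to A_1\max(|x_1|,|x_2|)+A_2\min(|x_1|,|x_2|). \tag{10}$$
*Consequently*
$$\frac{\overline{l^g}}N\to\frac{2q^{4/3}+1}{3q\,(q^{4/3}+1)}. \tag{11}$$

*Proof.* Write $a=|x_1|$ and $b=|x_2|$ for a lattice vertex $x$. Let $\mathcal GU(x)$ be the mean decrease of $U$ over the lattice steps toward the target, plus
$$2\sum_{|y|\le|x|-2}w(x-y)\big(U(x)-U(y)\big).$$

Let $U$ have a bounded Lipschitz constant. As in step (4) of Theorem 1, at a non-exceptional step each usable shortcut is taken with probability $2w(x-y)(1+O(p))$. The mean decrease of $U$ is then $\mathcal GU+O(p)$. Exceptional steps have error $O(1)$, and their mean number is $O(pN)$. So for the greedy path $X_t$ and any stopping time $T\le l$,
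$$U(X_0)-\mathbb EU(X_T)=\mathbb E\sum_{t<T}\mathcal GU(X_t)+o(N). \tag{12}$$

Define
$$\psi(\tau)=A_1\big(1+\tfrac34\lambda\tau\big)^{-4/3},\qquad \phi(b)=\sum_{i=1}^b\psi\Big(\frac{\ln i}{\ln N}\Big),\qquad U_1=A_1a+\phi(b).$$
Fix a small $\varepsilon>0$. We compute $\mathcal GU_1$ uniformly for $a\ge\varepsilon N$ and $a,b\le(\frac12-\varepsilon)N$. Put $\beta=\ln\max(b,1)/\ln N$, and use the limiting law of $(\tau,\Theta)$ from Theorem 3, with inward components counted as positive. Shortcuts with $\tau$ within $\eta$ of $0$, $\beta$ or $1$ contribute $O(\eta)$, and we let $\eta\to0$ after $N\to\infty$. The remaining contributions are as follows.

- The lattice step contributes $[A_1+\psi(\beta)]/2+o(1)$. This is also true on the axis, because $\psi(0)=A_1$.
- A shortcut with $\tau<\beta$ is much shorter than $b$. Apart from a vanishing fraction of directions, it is usable exactly when $\Theta_1+\Theta_2>0$. It then lowers $U_1$ by $|z|[A_1\Theta_1+\psi(\beta)\Theta_2+o(1)]$. We have $\mathbb E[\Theta_i;\Theta_1+\Theta_2>0]=3/16$.
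- A shortcut with $\tau>\beta$ is much longer than $b$. Apart from a vanishing fraction of directions, it is usable exactly when $\Theta_1>|\Theta_2|$. It then lowers $U_1$ by $|z|[A_1\Theta_1-\psi(\tau)|\Theta_2|+o(1)]$. We have $\mathbb E[\Theta_1;\Theta_1>|\Theta_2|]=3/16$ and $\mathbb E[|\Theta_2|;\Theta_1>|\Theta_2|]=1/16$.

Adding these,
$$\mathcal GU_1=\frac{A_1+\psi(\beta)}2\Big(1+\frac{3\lambda\beta}4\Big)+\frac\lambda8\int_\beta^1\big[3A_1-\psi(\tau)\big]d\tau+o(1).$$
The derivative of the main term in $\beta$ is $\frac12[(1+\frac34\lambda\beta)\psi'+\lambda\psi]=0$. Its value at $\beta=1$ is $(A_1+A_2)q/2=1$. Hence $\mathcal GU_1=1+o(1)$.

To cover both axes, choose a smooth $\chi$ with $|\chi'|\le1$ and $\chi(s)=|s|$ for $|s|\ge\varepsilon$. Put
$$U=\phi(a)+\phi(b)+\frac{A_1-A_2}2\Big[a+b+N\chi\Big(\frac{a-b}N\Big)\Big].$$
Consider the region $|x|\ge4\varepsilon N$, $a,b\le(\frac12-\varepsilon)N$. Where $|a-b|\ge2\varepsilon N$, the increments of $U$ over distances $|z|=o(N)$ agree with those of $U_1$, or of its mirror image, up to $o(|z|)$. Elsewhere in the region $a,b\ge\varepsilon N$, and the two slopes of $U$ add up to $A_1+A_2+o(1)$. There $\mathcal GU=(A_1+A_2)(\frac12+\frac38\lambda)+o(1)$. In both cases $\mathcal GU=1+o(1)$.

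A message starting with $a,b\le(\frac12-3\varepsilon)N$ leaves the region through its outer boundary with probability $o(1)$. To see this, apply (12) to $W=N\zeta(a/N)$, where $\zeta$ increases smoothly from $0$ at $\frac12-3\varepsilon$ to $1$ at $\frac12-\varepsilon$ and is constant elsewhere. Lattice steps do not increase $a$. If a shortcut of length $o(N)$ that increases $a$ is usable, so is its mirror image, which decreases $a$. Therefore $\mathcal GW\ge-o(1)$ and $\mathbb EW(X_T)=o(N)$. The same argument applies to $b$.

Now apply (12) to $U$, with $T$ the exit time from the region. At most $|X_T|$ steps remain after $T$, so
$$l^g=U(X_0)+O(\varepsilon N)+o(N).$$
Since $\phi(b)=A_2b+o(N)$, letting $\varepsilon\to0$ proves (10). The means of the larger and the smaller coordinate over the square are $1/3$ and $1/6$. Bounded convergence gives (11). ∎

The limit (11) is a positive function of $pL$. The decay as a power of $pL\ln N$ proposed in Ref. [5] therefore cannot persist for large $N$.

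Along a diagonal, the greedy and the optimal rule both reduce the distance at speed $q$. Along an axis, Eqs. (10) and (9) give the speeds
$$\frac{q+q^{-1/3}}2\quad\text{(greedy)},\qquad \frac{2q+1}3\quad\text{(optimal)} .$$
The second is larger for every $\lambda>0$, and their ratio tends to $4/3$ as $\lambda\to\infty$. Near an axis the greedy rule refuses every shortcut whose sideways displacement exceeds its forward gain. The optimal rule accepts these shortcuts, since later ones correct the sideways error.

**(5) $\alpha>3$.** Here $L$ stays bounded and $kp\le1$, so $\overline{\langle l\rangle}\asymp N$ even for the best strategy.

## IV. Summary and discussion

For every non-increasing link law and every admissible range of view, the least achievable path length has the order of the single sum (3). The variable $pL$ of Refs. [4,5] enters it through the scale-dependent quantity $k^{d-1}pL(r)$. For power laws and $k=1$, the formula proves the orders predicted in Refs. [6,7] and the periodic version of the conjecture of Ref. [8]. It also shows that they cannot be improved by any local strategy, even one with unlimited memory.

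With nearest-neighbor information and small $p$, the best strategy needs no memory. It is greedy with respect to the solution $V$ of Eq. (2) instead of the lattice distance. Its path length obeys $\overline{l^*}/N\to f_\alpha(pL)$ on the whole range $0\le\alpha\le3$, with no exceptional points. At $\alpha=3$ the explicit solutions show that the ordinary greedy rule is not optimal.

Three questions are left open. For $0<\alpha<3$ we have the exact scaling function of the optimal rule, but that of the greedy rule only up to constant factors. At fixed $p$ the error in Theorem 1 does not vanish, so the exact optimal constants are not determined there. Finally, beyond the admissible range of view the bound (7) is no longer available, and the number of visible vertices can grow much faster than on the lattice.
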